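\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Cons}[equation]{Construction}

\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Not}[equation]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tors}{Tors}

\newcommand{\kk}{\Bbbk}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\Quil}{\mathcal{S}_p}
\newcommand{\QG}{\Quil(G)}
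\newcommand{\PicG}{\Pic^G(\QG)}
\newcommand{\TGP}{\mathrm{T}_{\kk}(G,P)}
\newcommand{\AGP}{A_{\kk}(G,P)}
\newcommand{\ACGP}{A_{\bbC}(G,P)}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Endotrivial modules and line bundles by counting cosets]{Endotrivial modules and line bundles on the Brown complex, by counting fixed cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Balmer's correspondence between endotrivial modules and equivariant line bundles on the Brown complex. Its main tool is a count of fixed points on the cosets of a Sylow subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is a field of characteristic $p>0$ and $G$ is a finite group with a chosen Sylow $p$-subgroup $P\neq1$. All modules are finite dimensional.

\medbreak

A $\kk G$-module $M$ is \emph{endotrivial} when $\End_\kk(M)$ is the sum of the trivial module $\kk$ and a projective module. Taken up to projective summands, such modules form a group $\mathrm{T}_\kk(G)$ under tensor product, and we write $\TGP$ for the kernel of the restriction $\mathrm{T}_\kk(G)\to\mathrm{T}_\kk(P)$.

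The \emph{Brown complex} $\QG$ of~\cite{Brown75} has as its simplices the chains of nontrivial $p$-subgroups of~$G$. It carries the conjugation action, and $\PicG$ denotes its group of $G$-equivariant complex line bundles. We write $\Tors$ for the torsion subgroup, $\Tors_m$ for the elements killed by~$m$, and $\Tors_{p'}$ for the elements of finite order prime to~$p$. Our purpose is to give a simpler proof of the following result (see Corollary~\ref{cor:main}), and of the exact sequence behind it (Theorem~\ref{thm:main}).

\begin{Thm}[Balmer~\cite{Balmer18}]
\label{thm:intro}
If $\kk$ is algebraically closed, or just contains all roots of unity of order prime to~$p$, then
\[
\TGP\simeq\Tors_{p'}\PicG .
\]
\end{Thm}

The two sides are compared through a notion introduced in~\cite{Balmer13}.

\begin{Def}
\label{def:weak}
Write $P^g=g\inv Pg$. For a field $K$, the group $A_K(G,P)$ of \emph{weak $P$-homomorphisms} consists of the functions $u:G\to K^*$, multiplied pointwise, such that
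\begin{enumerate}[(WH\,1)]
\item $u$ is $1$ on $P$;
\item $u(g)=1$ whenever $P\cap P^g=1$;
\item $u(g_2g_1)=u(g_2)u(g_1)$ whenever $P\cap P^{g_1}\cap P^{g_2g_1}\neq1$.
\end{enumerate}
\end{Def}

Balmer's proof has two substantial inputs. One is the isomorphism
\begin{equation}
\label{eq:AT}
\TGP\simeq\AGP ,
\end{equation}
which is the main theorem of~\cite{Balmer13}. The other is Symonds' theorem that $\QG/G$ is contractible~\cite{Symonds98}; see also~\cite{Steinberg23}. It is used to show that a gluing map $\bbL:\ACGP\to\PicG$ is injective on torsion. A second proof is due to Grodal~\cite[Thm.\,A, Cor.\,C, Rem.\,4.8]{Grodal23}, as part of a much wider theory. He computes $\TGP$ as the first cohomology of an orbit category, by means of twisted Steinberg complexes in the derived category modulo perfect complexes. He then passes to the Borel construction of $\QG$, and uses the identification of $\PicG$ with its second integral cohomology group.

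We assume none of these results. We view a weak homomorphism as a matrix indexed by $G/P$, and use the fact that modulo~$p$ a sum over $G/P$ only sees the fixed points of a $p$-subgroup (Lemma~\ref{lem:count}). This fact is applied three times. First, comparing two row sums shows that additive weak homomorphisms vanish, which takes the place of Symonds' theorem. Second, multiplying two matrices produces the module attached to a weak homomorphism. Third, summing all the entries of a matrix detects the trivial module. The last two steps give a direct proof of~\eqref{eq:AT}. Beyond this we need only textbook facts on projective modules (Remark~\ref{rem:modules}), homotopy invariance of equivariant bundles, and logarithms on a cone.

Several ingredients are borrowed. The bundle $L_u$ and the rescaling by an $m$th root in the proof of Theorem~\ref{thm:main} come from~\cite[Constr.\,3.1 and~4.4]{Balmer18}. The idea of cutting a module out of $\kk(G/P)$ by a projector built from $u$ comes from~\cite{Balmer13}, and a \v{C}ech description of $\TGP$ appears in~\cite{Balmer15}. Formula~\eqref{eq:rank-one} is a concrete form of the fact that the Tate cohomology $\hat H^0(Q;M)$ is one dimensional, on which Grodal's isomorphism is based. Proposition~\ref{prop:finite} parallels the finiteness that he obtains from Alperin's fusion theorem~\cite[Introduction]{Grodal23}. Our proof of it is a transfer argument, in the spirit of the mod~$p$ acyclicity of $\QG/G$ due to Webb~\cite{Webb91}.

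\section{The Brown complex and fixed cosets}
\label{sec:setup}

This section sets up notation and carries out the first count. Groups act on the left; the right action of~\cite{Balmer18} is recovered by $\xi\cdot g=g\inv\xi$.

\begin{Not}
\label{not:cover}
Let $\Omega=G/P$, let $o\in\Omega$ be the coset $P$, and let $n=|\Omega|$, which is prime to~$p$. The stabilizers $G_x$ of the points $x\in\Omega$ are the Sylow $p$-subgroups of $G$. We call $x_1,\ldots,x_r\in\Omega$ \emph{linked} if $G_{x_1}\cap\cdots\cap G_{x_r}\neq1$.

The subcomplexes $Y_x=\Quil(G_x)$ cover $\QG$, and $gY_x=Y_{gx}$. The intersection
\[
Y_{x_1}\cap\cdots\cap Y_{x_r}=\Quil(G_{x_1}\cap\cdots\cap G_{x_r})
\]
is empty if the $x_i$ are not linked. If they are, it is a cone with apex $G_{x_1}\cap\cdots\cap G_{x_r}$, hence nonempty and connected. In particular $Y_o$ is a cone with $P$-fixed apex. By homotopy invariance of equivariant bundles~\cite[\S1]{Segal68}, restriction to $Y_o$ is therefore a homomorphism
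\[
\Res^G_P:\PicG\longrightarrow\Pic^P(Y_o)\simeq\Hom(P,\bbC^*).
\]
\end{Not}

\begin{Def}
A \emph{cocycle} with values in an abelian group $B$ assigns to each linked pair $(x,y)$ an element $u(x,y)\in B$, so that $u(gx,gy)=u(x,y)$ for all $g\in G$ and
\begin{equation}
\label{eq:cocycle}
u(x,z)=u(x,y)\,u(y,z)\qquad\text{whenever $x,y,z$ are linked.}
\end{equation}
Note that $u(x,x)=1$. Cocycles form a group $W(B)$.
\end{Def}

\begin{Rem}
\label{rem:dictionary}
We identify $A_K(G,P)$ with $W(K^*)$ by the rule $u(ao,bo)=u(a\inv b)$. Indeed, $o$ and $go$ are linked if and only if $P\cap P^g\neq1$. For such $g$, conditions (WH\,1) and (WH\,3) give $u(hg)=u(g)=u(gh)$ for all $h\in P$, so the rule is well defined. Conditions (WH\,1) and (WH\,3) then translate into $u(o,o)=1$ and into~\eqref{eq:cocycle} for the triple $(o,\,g_2o,\,g_2g_1o)$, and every triple is a translate of one of this form. Condition (WH\,2) only prescribes the values on the remaining~$g$.
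\end{Rem}

\begin{Lem}
\label{lem:count}
Let $Q\le G$ be a $p$-subgroup and $f$ a $Q$-invariant function from $\Omega$ to a field of characteristic~$p$. If $f$ has the constant value $a$ on the fixed set $\Omega^Q$, then $\sum_{y\in\Omega}f(y)=na$.
\end{Lem}

\begin{proof}
The function $f-a$ vanishes on $\Omega^Q$. It is constant on each remaining orbit, and those orbits have length divisible by~$p$. So its sum is zero.
\end{proof}

\begin{Prop}
\label{prop:finite}
There is an integer $e\geq1$, prime to~$p$, which kills $W(B)$ for every abelian group $B$. In particular, $W(\bbC,+)=0$, and $A_K(G,P)$ is finite of order prime to~$p$ for every field~$K$.
\end{Prop}

\begin{proof}
Let $c\in W(\bbF_p,+)$, and extend it by zero to all of $\Omega\times\Omega$. Let $x,z$ be linked and put $Q=G_x\cap G_z$. The function $y\mapsto c(x,y)-c(z,y)$ is $Q$-invariant, and by~\eqref{eq:cocycle} it equals $c(x,z)$ on $\Omega^Q$. Lemma~\ref{lem:count} gives
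\[
n\,c(x,z)=\sum_{y}c(x,y)-\sum_{y}c(z,y).
\]
The two sums are equal because $G$ is transitive on $\Omega$. Hence $c=0$.

Now $W(B)=\Hom(H,B)$, where $H$ is the abelian group generated by the linked pairs, subject to the relations defining a cocycle. This group is finitely generated, and we have shown that it has no quotient of order~$p$. So it is finite of order prime to~$p$, and we take $e=|H|$.
\end{proof}

\begin{Rem}
\label{rem:modules}
We use the Krull--Schmidt theorem and the following standard facts; see~\cite[Ch.\,3]{Benson91}. A $\kk G$-module is projective if and only if it is free over~$\kk P$. In a free $\kk Q$-module, every $Q$-fixed vector has the form $\sum_{q\in Q}qw$. Finally, a $\kk P$-module $N$ is free if $\mathrm{id}_N=\sum_{h\in P}h\alpha h\inv$ for some $\alpha\in\End_\kk(N)$ (Higman's criterion).

By Krull--Schmidt, a module $M$ whose class lies in $\TGP$ restricts to $P$ as $\kk\oplus(\text{free})$. Conversely, any $M$ with such a restriction defines a class in $\TGP$. Indeed, $\dim M\equiv1\pmod p$, so $\End_\kk(M)=\kk\oplus\Ker(\mathrm{trace})$, and the second summand is free over $\kk P$, again by Krull--Schmidt.
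\end{Rem}

\section{Bundles and modules from cocycles}
\label{sec:constructions}

Each side of Theorem~\ref{thm:intro} consists of objects with a trivialization over~$P$. We translate this trivialization around $\Omega$ and compare the translates. Here we show that every cocycle arises in this way, first for bundles and then for modules.

\begin{Def}
A \emph{frame} of an equivariant line bundle $L$ on $\QG$ is a family $(s_x)_{x\in\Omega}$, where $s_x$ is a nowhere vanishing continuous section of $L$ over $Y_x$ and $s_{gx}(g\xi)=g\,s_x(\xi)$ for all $g\in G$ and $\xi\in Y_x$. A frame amounts to the single $P$-equivariant section $s_o$, so $L$ has one if and only if $\Res^G_P(L)=1$.

Suppose that for all linked $x,y$ the ratio $s_x/s_y$ is a constant $u(x,y)$ on $Y_x\cap Y_y$. Then $u$ is a cocycle, as one sees by evaluating at a point of $Y_x\cap Y_y\cap Y_z$, and we say that the frame has \emph{type}~$u$.
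\end{Def}

\begin{Lem}
\label{lem:log}
Every frame $(f_x)$ of the trivial bundle has the form $f_x=\exp\theta_x$, for continuous functions $\theta_x:Y_x\to\bbC$ with $\theta_{gx}(g\xi)=\theta_x(\xi)$.
\end{Lem}

\begin{proof}
As $Y_o$ is a cone, $f_o$ has a continuous logarithm $\theta_o$. For $h\in P$, the function $\theta_o\circ h$ is another one, with the same value at the apex. So $\theta_o$ is $P$-invariant, and we may set $\theta_{go}=\theta_o\circ g\inv$.
\end{proof}

\begin{Cons}
\label{cons:L}
For $u\in W(\bbC^*)$, let $L_u$ be the quotient of $\bigsqcup_{x\in\Omega}Y_x\times\bbC$ by the identifications
\[
[\xi,a]_x=[\xi,a\,u(x,y)]_y\qquad(\xi\in Y_x\cap Y_y),
\]
with the action $g[\xi,a]_x=[g\xi,a]_{gx}$. This is an equivariant line bundle on $\QG$. To trivialize it near a point $\xi\in Y_z$, remove those $Y_x$ that miss $\xi$, and over the remaining open set use $[\eta,a]_x\mapsto(\eta,a\,u(x,z))$, which is well defined by~\eqref{eq:cocycle}.

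The sections $\xi\mapsto[\xi,1]_x$ form a frame of type $u$. Conversely, a frame $(s_x)$ of type $u$ on a bundle $L$ gives an equivariant isomorphism $L_u\to L$, namely $[\xi,a]_x\mapsto a\,s_x(\xi)$. Thus
\begin{equation}
\label{eq:recognize}
L\simeq L_u\quad\Longleftrightarrow\quad L\text{ has a frame of type }u.
\end{equation}
Types multiply under tensor product of frames, so $u\mapsto L_u$ is a homomorphism
\[
\bbL:\ACGP=W(\bbC^*)\longrightarrow\PicG .
\]
It is the map of~\cite[Constr.\,3.1]{Balmer18}, whose chart indexed by $g\in G$ is our chart indexed by~$g\inv o$.
\end{Cons}

\begin{Def}
A \emph{marking} of a $\kk G$-module $M$ consists of a $P$-fixed vector $v\in M$ and a $P$-invariant linear form $\varphi:M\to\kk$ such that $\varphi(v)=1$ and $\Ker\varphi$ is free over $\kk P$. By Remark~\ref{rem:modules}, $M$ has a marking if and only if it represents an element of $\TGP$. For $x=go$ we put $v_x=gv$ and $\varphi_x=\varphi\circ g\inv$. The \emph{type} of the marking is the function $(x,y)\mapsto\varphi_x(v_y)$ on linked pairs.
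\end{Def}

\begin{Prop}
\label{prop:module}
Every $u\in W(\kk^*)$ is the type of a marking of some $\kk G$-module.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:finite}, the values of $u$ lie in a finite subfield $\bbF\subseteq\kk$. Let $\mathcal{E}$ be the set of $G$-invariant matrices $E:\Omega\times\Omega\to\bbF$ such that
\[
E(x,y)=u(x,y)/n\qquad\text{for all linked }x,y.
\]
It is finite and nonempty. It is also closed under multiplication: for $E,E'\in\mathcal{E}$ and $x,z$ linked, Lemma~\ref{lem:count} with $Q=G_x\cap G_z$ gives
\[
\sum_yE(x,y)E'(y,z)=n\cdot u(x,z)/n^2=u(x,z)/n .
\]
Every element of a finite semigroup has an idempotent power, so we can choose $E\in\mathcal{E}$ with $E^2=E$.

View $E$ as the endomorphism $y\mapsto\sum_xE(x,y)\,x$ of the permutation module $\kk\Omega$, and let $M$ be its image. Put $v=nE(o)\in M$, and let $\varphi:M\to\kk$ be the coefficient of~$o$. Then $\varphi_x(v_y)=nE(x,y)=u(x,y)$ for linked $x,y$. In particular $\varphi(v)=1$.

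It remains to see that $N=\Ker\varphi$ is free over $\kk P$. The map $D(w)=Ew-\varphi(Ew)\,v$ is a $\kk P$-linear projection of $\kk\Omega$ onto $N$, with matrix
\[
D(x,y)=E(x,y)-n\,E(x,o)E(o,y).
\]
If a nontrivial element of $P$ fixes both $x$ and $y$, then $x,o,y$ are linked and this entry is zero by~\eqref{eq:cocycle}. So $D$ is supported on the free $P$-orbits of $\Omega\times\Omega$. Let $D_0$ be obtained from $D$ by keeping one entry in each such orbit and setting the others to zero. Then $D=\sum_{h\in P}hD_0h\inv$, whence $D=D^2=\sum_{h\in P}h(DD_0)h\inv$. Restricting this to $N$, we conclude by Higman's criterion.
\end{proof}

\section{The results}
\label{sec:results}

We begin with the main theorem of~\cite{Balmer18}, which is Theorem~4.1 there. It is stated there with $\Tors\ACGP$ on the left, which is all of $\ACGP$ by Proposition~\ref{prop:finite}.

\begin{Thm}
\label{thm:main}
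The sequence
\[
0\longrightarrow\ACGP\xrightarrow{\ \bbL\ }\Tors\PicG\xrightarrow{\ \Res^G_P\ }\Hom(P,\bbC^*)
\]
is exact. Its first map has image $\Tors_{p'}\PicG$, and it induces an isomorphism $\Tors_m\ACGP\simeq\Tors_m\PicG$ for each $m\geq1$ prime to~$p$.
\end{Thm}

\begin{proof}
Each $L_u$ has order prime to $p$ by Proposition~\ref{prop:finite}. It has a frame, so it lies in the kernel of $\Res^G_P$.

Suppose that $L_u$ is trivial. By~\eqref{eq:recognize} and Lemma~\ref{lem:log}, the trivial bundle has a frame $(\exp\theta_x)$ of type $u$. For linked $x,y$, the function $\theta_x-\theta_y$ has constant exponential $u(x,y)$ on the connected space $Y_x\cap Y_y$, so it is a constant $c(x,y)$. These constants form an element of $W(\bbC,+)$, which is zero by Proposition~\ref{prop:finite}. Hence $u=\exp c=1$.

Next, suppose that $\Res^G_P(L)=1$ and that $L^{\otimes m}$ is trivial for some $m\geq1$. Choose a frame $(t_x)$ of $L$ and a nowhere vanishing equivariant section $\omega$ of $L^{\otimes m}$. The functions $t_x^{\otimes m}/\omega$ form a frame of the trivial bundle, which we write as $(\exp\theta_x)$ by Lemma~\ref{lem:log}. The frame $s_x=\exp(-\theta_x/m)\,t_x$ satisfies $s_x^{\otimes m}=\omega$ on $Y_x$. So each ratio $s_x/s_y$ takes values in the $m$th roots of unity, and is constant by connectedness. By~\eqref{eq:recognize}, $L$ is in the image of~$\bbL$.

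This proves exactness. The last sentence of the theorem follows, since the $p$-group $\Hom(P,\bbC^*)$ receives no nontrivial map from $\Tors_{p'}\PicG$.
\end{proof}

We now prove~\eqref{eq:AT}, over any field $\kk$ of characteristic~$p$.

\begin{Thm}
\label{thm:AT}
Sending a module to the type of any of its markings defines an isomorphism $\TGP\simeq W(\kk^*)=\AGP$.
\end{Thm}

\begin{proof}
Let $(v,\varphi)$ be a marking of $M$, with type $u$. Suppose that $1\neq Q\le G_y$, that $w\in M$ is $Q$-fixed, and that $\psi:M\to\kk$ is a $Q$-invariant linear form. Then
\begin{equation}
\label{eq:rank-one}
\psi(w)=\psi(v_y)\,\varphi_y(w).
\end{equation}
Indeed, $w-\varphi_y(w)v_y$ is a fixed vector of the free $\kk Q$-module $\Ker\varphi_y$. It therefore equals $\sum_{q\in Q}qw'$ for some $w'$, and $\psi$ sends it to $|Q|\,\psi(w')=0$.

Taking $\psi=\varphi_x$ and $w=v_z$ shows that $u$ satisfies~\eqref{eq:cocycle}. It is $G$-invariant, and its values are nonzero since $u(x,y)u(y,x)=u(x,x)=1$. So $u\in W(\kk^*)$. If $(v',\varphi')$ is another marking and $x,y$ are linked, two applications of~\eqref{eq:rank-one} give
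\[
\varphi'_x(v'_y)=\varphi'_x(v_x)\,\varphi_x(v_y)\,\varphi_y(v'_y)=\varphi'(v)\,\varphi(v')\,u(x,y).
\]
The case $x=y$ shows that $\varphi'(v)\varphi(v')=1$, so $u$ depends only on $M$. A marking extends by zero over an added projective summand without changing its type, and the tensor product of two markings is a marking whose type is the product. We thus have a homomorphism $\TGP\to W(\kk^*)$. It is onto by Proposition~\ref{prop:module}.

Finally, suppose that $u=1$. The vector $\bar v=\sum_yv_y$ and the form $\bar\varphi=\sum_x\varphi_x$ are $G$-invariant, and Lemma~\ref{lem:count} with $Q=P$ gives
\[
\bar\varphi(\bar v)=n\,\varphi(\bar v)=n\sum_y\varphi(v_y)=n^2\neq0 .
\]
Hence $M=\kk\bar v\oplus\Ker\bar\varphi$ as a $\kk G$-module. By Krull--Schmidt the second summand is free over $\kk P$, hence projective over $\kk G$, and the class of $M$ is trivial.
\end{proof}

Theorem~\ref{thm:intro} is the case $m=e$ of our last statement.

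\begin{Cor}
\label{cor:main}
Let $e$ be as in Proposition~\ref{prop:finite}. The group $\Tors_{p'}\PicG$ is finite and equals $\Tors_e\PicG$. For any field $\kk$ of characteristic~$p$,
\[
\TGP\simeq\Tors_m\PicG,
\]
where $m$ is the number of $e$th roots of unity in~$\kk$.
\end{Cor}

\begin{proof}
By Theorem~\ref{thm:main}, $\Tors_{p'}\PicG$ is isomorphic to $\ACGP$, which is finite and killed by~$e$. Write $\mu_r(K)$ for the group of $r$th roots of unity in $K$. The group $\mu_e(\kk)$ is cyclic of order $m$ dividing~$e$; choose an isomorphism $\mu_e(\kk)\simeq\mu_m(\bbC)$. Theorem~\ref{thm:AT}, Proposition~\ref{prop:finite} and Theorem~\ref{thm:main} now give
\begin{align*}
\TGP\simeq W(\kk^*)=W(\mu_e(\kk))&\simeq W(\mu_m(\bbC))\\
&=\Tors_m\ACGP\simeq\Tors_m\PicG.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{Web91}

\bibitem[Bal13]{Balmer13}
Paul Balmer.
\newblock Modular representations of finite groups with trivial restriction to {S}ylow subgroups.
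\newblock {\em J. Eur. Math. Soc.}, 15(6):2061--2079, 2013.

\bibitem[Bal15]{Balmer15}
Paul Balmer.
\newblock Stacks of group representations.
\newblock {\em J. Eur. Math. Soc.}, 17(1):189--228, 2015.

\bibitem[Bal18]{Balmer18}
Paul Balmer.
\newblock Endotrivial representations of finite groups and equivariant line bundles on the {B}rown complex.
\newblock {\em Geom. Topol.}, 22(7):4145--4161, 2018.
\newblock Numbering as in arXiv:1511.00519.

\bibitem[Ben91]{Benson91}
David~J. Benson.
\newblock {\em Representations and cohomology I}, volume~30 of {\em Cambridge Studies in Advanced Mathematics}.
\newblock Cambridge University Press, 1991.

\bibitem[Bro75]{Brown75}
Kenneth~S. Brown.
\newblock Euler characteristics of groups: the $p$-fractional part.
\newblock {\em Invent. Math.}, 29(1):1--5, 1975.

\bibitem[Gro23]{Grodal23}
Jesper Grodal.
\newblock Endotrivial modules for finite groups via homotopy theory.
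\newblock {\em J. Amer. Math. Soc.}, 36(1):177--250, 2023.
\newblock Numbering as in arXiv:1608.00499.

\bibitem[Seg68]{Segal68}
Graeme Segal.
\newblock Equivariant $K$-theory.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 34:129--151, 1968.

\bibitem[Ste23]{Steinberg23}
Benjamin Steinberg.
\newblock Contractibility of the orbit space of the $p$-subgroup complex via {B}rown--{F}orman discrete {M}orse theory.
\newblock arXiv:2303.07882, 2023.

\bibitem[Sym98]{Symonds98}
Peter Symonds.
\newblock The orbit space of the $p$-subgroup complex is contractible.
\newblock {\em Comment. Math. Helv.}, 73(3):400--405, 1998.

\bibitem[Web91]{Webb91}
Peter~J. Webb.
\newblock A split exact sequence of {M}ackey functors.
\newblock {\em Comment. Math. Helv.}, 66(1):34--69, 1991.

\end{thebibliography}
\end{document}
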